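\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint,hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{re}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathscr L}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}

\begin{document}

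\title[Weyl's law for operators having a rough drift]{Weyl's law for non-self-adjoint elliptic operators having a rough drift or an unbounded anti-symmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the complex eigenvalues of $L=-\Delta+b\cdot\nabla$ on a compact Riemannian manifold of dimension $n\ge2$, with or without boundary. We show that Weyl's law holds with the sharp remainder $O(\lambda^{n-1})$ whenever $b$ is a real divergence-free field in $L^p$ for some $p>2$. The exponent does not depend on $n$, and the drift need not be relatively bounded. This follows from a bound for the remainder which is linear in the $L^p$ size of the perturbation, and which fails for $p<2$. We also prove Weyl's law for $-{\rm div}(A\nabla)$ on any open set of finite measure, where $A$ is real, elliptic, non-symmetric and only locally square integrable. In particular, the anti-symmetric part of $A$ may be in $BMO$.
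\end{abstract}

\maketitle

\section{Introduction and main results}

A scalar diffusing in a steady incompressible flow $b$ is governed by the operator $-\Delta+b\cdot\nabla$. Writing $b$ as the divergence of an anti-symmetric matrix leads to an operator $-\divg(A\nabla)$ with $A$ non-symmetric. By the div-curl lemma \cite{CLMS}, the anti-symmetric part defines a bounded form as soon as it lies in $BMO$ (see \cite{SSSZ} and \cite[Section 3]{HLMP}). It does not contribute to the real part of the form, so the energy inequality survives for much rougher flows. We study how the eigenvalues $z_j\in\mathbb C$ of these operators are distributed, through the function
\[
N(\la)=\#\{j:\abs{z_j}\le\la^2\}.
\]
Eigenvalues are always repeated according to algebraic multiplicity.

For the Dirichlet Laplacian on a smooth compact manifold $M$, one has the sharp Weyl law
\begin{equation}\label{weyl}
N(\la)=c_M\la^n+O(\la^{n-1}),\qquad c_M=(2\pi)^{-n}\abs{\mathbb B^n}\operatorname{vol}(M),
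\end{equation}
where $\mathbb B^n$ is the unit ball (\cite{Hor}, \cite{See}). The round sphere shows that the remainder cannot be improved. Within the self-adjoint theory, rough coefficients have been studied extensively. Birman and Solomyak \cite{BS} obtained the leading term for measurable coefficients. Huang and Sogge \cite{HS} proved \eqref{weyl} on closed manifolds for real potentials in $L^1$ whose negative part is in the Kato class. See also \cite{FS}, and \cite{HWZ} for manifolds with boundary.

Without self-adjointness there is no min-max principle, and Weyl's law can fail even for smooth elliptic operators (\cite{AM}, \cite{Sj}). Keldysh's theory gives the leading term for relatively compact perturbations of self-adjoint operators (see \cite{Mar}). The comparison theorem of Markus and Matsaev \cite{MM} gives a remainder for subordinate perturbations. For $-\Delta+b\cdot\nabla$, it yields \eqref{weyl} when $b\in L^\infty$, and the remainder $O(\la^{n-1+n/p})$ when $b\in L^p$ with $p>n$. Shkalikov \cite{Shk} weakened subordination to a condition on individual eigenfunctions, but his restriction on the exponents excludes first order perturbations when $n\ge2$. A drift in $L^p$ with $p<n$ is in general not relatively bounded, and these theorems do not give even the leading term. Nor do they apply to an anti-symmetric part with a jump across a hyperplane, which is not a compact perturbation of the form. As far as we know, it was not known whether \eqref{weyl} holds for all divergence-free drifts in $L^p$ for any finite $p$, or whether the leading term is correct for all real non-symmetric measurable coefficients.

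In this paper, we answer both questions. Let $n\ge2$, and let
\begin{equation}\label{Ldef}
Lu=-\divg(A\nabla u+uc)+b\cdot\nabla u+Vu,
\end{equation}
with complex coefficients and Dirichlet boundary conditions. We assume G\aa rding's inequality \eqref{garding}, but not the boundedness of the form. We prove the following.
\begin{enumerate}
\item The sharp law \eqref{weyl} holds for $-\Delta+b\cdot\nabla$ if $b$ is real, divergence-free and in $L^p(M)$ for some $p>2$. If $p=2$, the remainder is $O(\la^{n-1+\eps})$ for every $\eps>0$. When $n\ge3$, \eqref{weyl} also holds for every complex $b\in L^n(M)$. (Corollary \ref{drift cor})
\item More generally, for $p>2$ and $\la\ge1$,
\[
\abs{N(\la)-c_M\la^n}\lesssim\la^n\norm{A-I}_{p}+\la^{n-1}(1+\norm b_{p}+\norm c_{p})+\la^{n-2}\norm V_{p}.
\]
The constant depends only on $M$, $p$ and the constants in \eqref{garding}. (Theorem \ref{main thm}) This estimate is false for $1\le p<2$. (Proposition \ref{sharp prop})
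\item Let $\Omega\subset\Rn$ be open and of finite measure. If the coefficients are in $L^2_{\rm loc}(\Omega)$ and $A^s=\frac12(A+A^\intercal)$ is real, then
\[
N(\la)\sim(2\pi)^{-n}\abs{\mathbb B^n}\la^n\int_\Omega(\det A^s)^{-1/2}dx,
\]
and the eigenvalues concentrate along the positive axis. (Theorem \ref{meas thm})
\end{enumerate}
We do not know whether the factor $\la^\eps$ in (1) is needed at $p=2$.

In Section \ref{Schatten sec} we measure the perturbation in Schatten norms on spectral windows. This replaces the Sobolev embedding, and it is the reason why $p$ is independent of $n$. The operator is defined in Section \ref{real sec}, where accretivity is used to eliminate the high frequencies. Section \ref{sharp sec} contains the proofs of (1) and (2). We use the artificial spectral gap of \cite{MM}, and a regularized determinant as in \cite{DHK}. The main difficulty is to bound this determinant from below near the real axis, where no Neumann series is available. We bring a lower bound in from infinity by an argument of the type due to Cartwright \cite{Car} and Matsaev \cite{Mat}, which is where we need $p>2$. Result (3) is proved in Section \ref{meas sec}, by showing that the resolvent is nearly self-adjoint in a normalized Schatten norm. A similar principle for sequences of matrices appears in \cite{GSC}. The known results that we quote are stated in the appendix.

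\section{Schatten norms}\label{Schatten sec}

Let $M$ be a smooth compact Riemannian manifold of dimension $n\ge2$, possibly with smooth boundary. Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\mu_1\le\mu_2\le\dots$. Fix $K\ge1$. For $\la\ge1$, set
\[
\mathcal I=\{j:\mu_j\le K\la^2\},\qquad m_j=\la^{-2}\mu_j-1,\qquad Ju=(u,\la^{-1}\nabla u).
\]
Let $\Pi$ be the orthogonal projection onto the span of $(e_j)_{j\in\mathcal I}$. Note that $\norm{J\Pi}\le(1+K)^{1/2}$ on $L^2$. We write $\norm\cdot_p$ for $L^p$ norms and $\norm\cdot_{\Sch_p}$ for Schatten norms. In this section, constants depend only on $M$, $K$ and $p$.

\begin{lem}\label{window lem}
For every interval $I$ with $\abs I\ge\la^{-1}$ and every $x\in M$,
\[
\sum_{j\in\mathcal I,\ m_j\in I}\abs{Je_j(x)}^2\lesssim\la^n\min(1,\abs I).
\]
\end{lem}

\begin{proof}
Since $m_j\in[-1,K]$ for $j\in\mathcal I$, it suffices to treat $\abs I=\la^{-1}$. The $\mu_j$ in the sum then lie in an interval $[a,a+\la]$ with $0\le a\le K\la^2$. By \eqref{cluster}, the sum is at most a constant times
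\[
\big(1+\sqrt{a+\la}-\sqrt a\big)(a+\la)^{\frac{n-1}2}\le(a+\la)^{\frac{n-1}2}+\la(a+\la)^{\frac{n-2}2}\lesssim\la^{n-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{Schatten prop}
Let $2\le p<\infty$. Let $B$ be a measurable endomorphism of the complexified bundle $\mathbb R\oplus TM$, and let $\tau=\diag(\tau_j)$ act on $\Pi L^2$. Then
\[
\norm{BJ\tau}_{\Sch_p}^p\lesssim\min\Big(\norm B_p,\ \la^{\frac n2-\frac np}\norm B_2\Big)^p\,\sup_{x\in M}\sum_{j\in\mathcal I}\abs{\tau_j}^p\abs{Je_j(x)}^2.
\]
\end{prop}

\begin{proof}
We have
\[
\norm{BJ\tau}_{\Sch_2}^2\le\int_M\abs B^2\sum_{j\in\mathcal I}\abs{\tau_j}^2\abs{Je_j}^2,\qquad \norm{BJ\tau}\lesssim\norm B_\infty\max_j\abs{\tau_j}.
\]
Apply these bounds on the lines $\Re\zeta=1$ and $\Re\zeta=0$, respectively, to the analytic family $B\abs B^{p\zeta/2-1}J\,\tau\abs\tau^{p\zeta/2-1}$. Complex interpolation at $\zeta=2/p$ gives the estimate with $\norm B_p$. For the other estimate, use $\norm\cdot_{\Sch_p}\le\norm\cdot_{\Sch_2}$, H\"older's inequality in $j$, and $\sum_{j\in\mathcal I}\abs{Je_j}^2\lesssim\la^n$.
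\end{proof}

\section{Realizations and resolvent estimates}\label{real sec}

Let $\Omega$ be either an open subset of $\Rn$ of finite measure, or the interior of $M$. Let $\W=W^{1,2}_0(\Omega)$, and let $\W^*$ be its anti-dual. The embedding $\W\subset L^2$ is compact. For $A,b,c,V\in L^2_{\rm loc}(\Omega)$, define
\[
\ft[u,v]=\int_\Omega(A\nabla u+uc)\cdot\nabla\bar v+(b\cdot\nabla u+Vu)\bar v.
\]
The integral converges if one of $u,v$ is in $C_0^\infty(\Omega)$ and the other is in $\W$. We always assume that, for some $0<\kappa\le1$ and $\omega\ge0$,
\begin{equation}\label{garding}
\Re\ft[\vp,\vp]+\omega\norm\vp_2^2\ge\kappa\norm\vp_{W^{1,2}}^2\qquad\forall\,\vp\in C_0^\infty(\Omega).
\end{equation}
This condition is unchanged if a real anti-symmetric matrix is added to $A$, or a real divergence-free field is added to $b$.

\begin{defn}
A realization of \eqref{Ldef} is a linear map $\LL:\D\to\W^*$, with $C_0^\infty(\Omega)\subset\D\subset\W$, such that
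\begin{enumerate}
\item[(i)] $\langle\LL u,\vp\rangle=\ft[u,\vp]$ for all $u\in\D$ and $\vp\in C_0^\infty(\Omega)$;
\item[(ii)] $\Re\langle\LL u,u\rangle+\omega\norm u_2^2\ge\kappa\norm u_{W^{1,2}}^2$ for all $u\in\D$;
\item[(iii)] $\LL+\omega$ maps $\D$ onto $\W^*$.
\end{enumerate}
We denote by $L$ the restriction of $\LL$ to $\{u\in\D:\LL u\in L^2\}$.
\end{defn}

\begin{lem}
A realization exists. If $\ft$ is bounded in the $W^{1,2}$ norm, then the realization is unique, and $L$ is the m-sectorial operator associated with $\ft$.
\end{lem}

\begin{proof}
Write $\ft_\omega[u,v]=\ft[u,v]+\omega(u,v)$. Given a finite dimensional space $F\subset C_0^\infty(\Omega)$ and $f\in\W^*$, there is a unique $T_Ff\in F$ with $\ft_\omega[T_Ff,\vp]=\langle f,\vp\rangle$ for all $\vp\in F$. It satisfies $\kappa\norm{T_Ff}_{W^{1,2}}^2\le\Re\langle f,T_Ff\rangle$. So the net $(T_F)$ is bounded, and it has a cluster point $T:\W^*\to\W$ in the weak operator topology.

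In the limit, $\ft_\omega[Tf,\vp]=\langle f,\vp\rangle$ for all $\vp\in C_0^\infty(\Omega)$, so that $T$ is injective. Also, $\kappa\norm{Tf}^2_{W^{1,2}}\le\Re\langle f,Tf\rangle$. If $f=\ft_\omega[\psi,\cdot]$ with $\psi\in C_0^\infty(\Omega)$, then $T_Ff=\psi$ whenever $\psi\in F$, and hence $Tf=\psi$. Thus $\LL=T^{-1}-\omega$ is a realization. The last assertion follows from (i), (iii) and the Lax--Milgram lemma.
\end{proof}

\begin{re}
For $-\divg(A\nabla)$, the form is bounded if the symmetric part of $A$ is bounded and the anti-symmetric part is in $BMO(\Rn)$ (\cite[Section 3]{HLMP}). For rougher coefficients, weak solutions need not be unique (\cite{Zh}). Our results hold for every realization.
\end{re}

Fix a realization. With the norm $\norm{(\LL+\omega)u}_{\W^*}$, $\D$ is a Hilbert space. It embeds continuously in $\W$, and hence compactly in $\W^*$. So $\LL-z$ is Fredholm of index zero for all $z$, and it is invertible for $\Re z\le-\omega$. The operator $L$ has compact resolvent and the same root vectors as $\LL$. Its eigenvalues are denoted by $z_j$.

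From now until the end of Section \ref{sharp sec}, $\Omega$ is the interior of $M$ and the coefficients belong to $L^2(M)$. Constants may depend on $M$, $p$, $\kappa$ and $\omega$.

\begin{lem}\label{basic lem}\leavevmode
\begin{enumerate}
\item Each $e_j$ is in $\D$, $\LL e_j=\ft[e_j,\cdot]$, and $\langle\LL u,e_j\rangle=\ft[u,e_j]$ for all $u\in\D$.
\item $N(\la)\lesssim\la^n$ for $\la\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The function $e_j$ is smooth and vanishes on $\partial M$. Cutting it off near $\partial M$, we get uniformly bounded, uniformly Lipschitz functions $\psi_k\in C_0^\infty(\Omega)$ which agree with $e_j$ on sets exhausting $\Omega$. By dominated convergence, $\psi_k\to e_j$ in $\W$, $\LL\psi_k\to\ft[e_j,\cdot]$ in $\W^*$, and $\ft[u,\psi_k]\to\ft[u,e_j]$. It remains to use the continuity of $(\LL+\omega)^{-1}$.

(2). Let $N=N(\la)$. By Schur's triangularization, the sum of the corresponding root spaces has an orthonormal basis $u_1,\dots,u_N$ with $\abs{(Lu_k,u_k)}\le\la^2$. The min-max principle for $-\Delta$ and (ii) give
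\[
\kappa\sum_{j\le N}\mu_j\le\kappa\sum_{k\le N}\norm{\nabla u_k}_2^2\le N(\la^2+\omega).
\]
So at least $N/2$ of the $\mu_j$ are at most $2(\la^2+\omega)/\kappa$, and Lemma \ref{Laplace lem} applies.
\end{proof}

We now fix $K=2(\omega+11)/\kappa$. We give $\W$ the norm $\norm{Ju}_2$, and $\W^*$ the dual norm, so that $J^*:L^2\to\W^*$ is a contraction. The projections $\Pi$ and $\Pi^\perp=I-\Pi$ act on $\D$, and they are orthogonal on $\W$ and on $\W^*$. Moreover, $\norm\Pi_{\W^*\to L^2}\lesssim1$. Set
\[
P(w)=\la^{-2}\LL-1-w,\qquad w_j=\la^{-2}z_j-1,\qquad
B=\begin{pmatrix}\la^{-2}V&\la^{-1}b^\intercal\\ \la^{-1}c&A-I\end{pmatrix}.
\]
Since $\la^{-2}\ft[u,v]=\la^{-2}(\nabla u,\nabla v)+\int BJu\cdot\overline{Jv}$, Lemma \ref{basic lem} (1) gives
\begin{equation}\label{blocks}
P(w)\Pi=\big(\diag(m_j-w)+J^*BJ\big)\Pi,\qquad \Pi P(w)\Pi^\perp=(B^*J\Pi)^*J\Pi^\perp.
\end{equation}

\begin{prop}\label{Schur prop}
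For $\Re w<10$, the operator $\Pi^\perp P(w):\Pi^\perp\D\to\Pi^\perp\W^*$ has a holomorphic inverse $G(w)$, and $\norm{JG(w)}_{\W^*\to L^2}\le4/\kappa$. Let
\[
S(w)=\Pi P\Pi-\Pi P\,G\,\Pi^\perp P\Pi\qquad\text{on }\Pi L^2.
\]
Then the zeros of $\det S$ in this half-plane are the points $w_j$ lying there, with the same multiplicities.
\end{prop}

\begin{proof}
If $u\in\Pi^\perp\D$, then $K\norm u_2^2\le\la^{-2}\norm{\nabla u}_2^2$. By (ii),
\[
\Re\langle P(w)u,u\rangle\ge\kappa\la^{-2}\norm{\nabla u}_2^2-(\omega+11)\norm u_2^2\ge\frac\kappa4\norm{Ju}_2^2.
\]
So $\Pi+\Pi^\perp P\Pi^\perp:\D\to\W^*$ is injective. It differs from $\la^{-2}(\LL+\omega)$ by a compact operator, and is therefore invertible. This proves the assertions about $G$. The last assertion follows from Lemma \ref{GS lem} and the factorization
\[
P=\begin{pmatrix}I&\Pi PG\\0&I\end{pmatrix}\begin{pmatrix}S&0\\0&\Pi^\perp P\Pi^\perp\end{pmatrix}\begin{pmatrix}I&0\\G\Pi^\perp P\Pi&I\end{pmatrix}.\qedhere
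\]
\end{proof}

\section{The sharp remainder}\label{sharp sec}

\subsection{Lower bounds for subharmonic functions}

The first lemma is a version of the Cartwright--Matsaev principle (\cite{Car}, \cite{Mat}). It carries a lower bound across any number of scales, with a constant that does not depend on that number.

\begin{lem}\label{Cartwright lem}
Let $1<\gamma<2$, $\frac\pi{2\gamma}<\alpha<\frac\pi2$ and $H>0$. Let $\abs{\arg\zeta_0}\le\frac\pi6$ and $0<r<\abs{\zeta_0}$. Suppose that $v$ is subharmonic near
\[
\mathcal R=\{r\le\abs\zeta\le4\abs{\zeta_0},\ \abs{\arg\zeta}\le\alpha\},
\]
that $v(\zeta)\le H\abs\zeta^{-\gamma}$ on $\mathcal R$, and that $v(\zeta_0)\ge-H\abs{\zeta_0}^{-\gamma}$. Then there is $\zeta\in\mathcal R$ with $\abs\zeta=r$ and $v(\zeta)\ge-C_0Hr^{-\gamma}$, where $C_0=6/\abs{\cos\gamma\alpha}$.
\end{lem}

\begin{proof}
Consider $\tilde v=v+C_0H\Re\zeta^{-\gamma}$. Since $\cos\gamma\alpha<0$, we have $\tilde v\le0$ on the two straight sides of $\mathcal R$. On the outer arc, $\tilde v\le\frac14(1+C_0)H\abs{\zeta_0}^{-\gamma}$. On the other hand, $\tilde v(\zeta_0)\ge(\frac12C_0-1)H\abs{\zeta_0}^{-\gamma}$, which exceeds both bounds because $C_0\ge6$. By the maximum principle, $\tilde v>0$ somewhere on the inner arc.
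\end{proof}

Within a single scale, we use a Harnack chain.

\begin{lem}\label{chain lem}
Let $Z\subset\mathbb C$ be compact and connected, with diameter at most $\ell\rho$, and let $H>0$. Suppose that $v$ is subharmonic and $v\le H$ on $\{\dist(\cdot,Z)<6\rho\}$, and that $v\ge-H$ at some point of $Z$. Then $\int_Z\abs v\le C_\ell H\rho^2$, the integral being with respect to area.
\end{lem}

\begin{proof}
The function $f=H-v$ is non-negative and superharmonic. Cover $Z$ by at most $C_\ell$ open discs of radius $\rho$ centered on $Z$. If $f(\zeta)\le H'$ at a point $\zeta$ of one such disc $D$, then the mean value inequality on the disc of radius $4\rho$ about $\zeta$ gives $\int_{3D}f\le16\pi\rho^2H'$. So every disc of the cover that meets $D$ contains a point where $f\le16H'$. Start with $H'=2H$ and iterate.
\end{proof}

\subsection{Estimates for the determinant}

In this subsection, we fix $2<p<3$, $\la\ge1$, and a number $\delta$ such that
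\begin{equation}\label{delta}
\la^{-1}\le\delta\le1,\qquad \min\Big(\norm B_p,\ \la^{\frac n2-\frac np}\norm B_2\Big)\le\delta.
\end{equation}
We write $\Theta=\la^n\delta^p$. Following \cite{MM}, we open a gap in the unperturbed spectrum. For $j\in\mathcal I$, let $m_j'=\delta$ if $\abs{m_j}<\delta$, and $m_j'=m_j$ otherwise. These numbers lie in $\Sigma=[-1,-\delta]\cup[\delta,\infty)$. Set
\[
\mathcal O=\{\Re w<10\}\setminus\Sigma,\qquad y(w)=\dist(w,\Sigma),\qquad R(w)=\diag\big((m_j'-w)^{-1}\big).
\]
For $w\in\mathcal O$, define an operator of finite rank on $\Pi L^2\oplus\Pi^\perp\W^*$ by
\[
X=\begin{pmatrix}X_1&X_2\\X_3&0\end{pmatrix},\qquad
\begin{aligned}
X_1&=\big(\Pi J^*BJ+\diag(m_j-m_j')\big)R,\\
X_2&=(B^*J\Pi)^*JG,\qquad X_3=\Pi^\perp J^*BJR.
\end{aligned}
\]
By \eqref{blocks}, $SR=I+X_1-X_2X_3$, and so $\det(I+X)=\det(SR)$. The function $g=\tr X-\frac12\tr X^2$ is holomorphic in $\mathcal O$. Therefore
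\begin{equation}\label{Udef}
U:=\log\abs{{\det}_3(I+X)}=\log\abs{\det S}-\sum_{j\in\mathcal I}\log\abs{m_j'-w}-\Re g
\end{equation}
is subharmonic in $\mathcal O$. Here $\det_3$ is the regularized determinant of Lemma \ref{trace lem}.

\begin{lem}\label{upper lem}
Let $\eps>0$. If $w\in\mathcal O$ and $y=y(w)\ge\eps\delta$, then
\[
U(w)\le C_\eps\Theta\begin{cases}y^{1-p}&\text{if }y\le1,\\ y^{-p/2}&\text{if }y\ge1.\end{cases}
\]
Moreover, $\abs{U(w)}=O(\abs w^{-3/2})$ as $w\to-\infty$, with a constant that may depend on all the data.
\end{lem}

\begin{proof}
Let $\sigma=\min(1,y)y^{-p}$. For $k\ge0$, the indices with $2^ky\le\abs{m_j'-w}<2^{k+1}y$ have $m_j$ in an interval of length $2^{k+2}y+4\delta\lesssim2^ky$. Using Lemma \ref{window lem} and summing in $k$, we get
\[
\sum_{j\in\mathcal I}\abs{m_j'-w}^{-p}\abs{Je_j(x)}^2\lesssim\la^n\sigma.
\]
Hence $\norm{BJR}_{\Sch_p}^p\lesssim\Theta\sigma$, by Proposition \ref{Schatten prop}. With $\tau=I$, that proposition gives $\norm{B^*J\Pi}_{\Sch_p}^p\lesssim\Theta$. The operator $\diag(m_j-m_j')R$ has norm at most $2\delta/y$. Its rank is $O(\la^n\delta)$, as one sees by integrating the bound of Lemma \ref{window lem} over $M$. Since $\delta\lesssim\min(1,y)$, these estimates and Proposition \ref{Schur prop} yield
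\[
\norm{X_1}_{\Sch_p}^p+\norm{X_3}_{\Sch_p}^p\lesssim\Theta\sigma,\qquad\norm{X_2}_{\Sch_p}^p\lesssim\Theta.
\]
Now replace $X_2$ by $tX_2$ and $X_3$ by $t^{-1}X_3$, where $t^p=\sigma^{1/2}$. The resulting operator $\tilde X$ is similar to $X$, and $\Vert\tilde X\Vert_{\Sch_p}^p\lesssim\Theta(\sigma+\sigma^{1/2})$. The upper bound follows from Lemma \ref{trace lem}.

As $w\to-\infty$, the rank of $\tilde X$ stays bounded and its eigenvalues are $O(\abs w^{-1/2})$. Since $\log(1+x)-x+\frac12x^2=O(\abs x^3)$ near $0$, the last assertion follows.
\end{proof}

The circle $\abs z=\la^2$ corresponds to $\Gamma=\{\abs{1+w}=1\}$. Let $d(w)=(\delta^2+\abs w^2)^{1/2}$, and let $D(w,r)$ be the closed disc with center $w$ and radius $r$.

\begin{prop}\label{mean prop}
Let $w_0\in\Gamma$ and $d=d(w_0)$. Then $D(w_0,d/10)\subset\mathcal O$, and
\begin{equation}\label{mean}
d^{-2}\int_{D(w_0,d/10)}\abs U+\#\{j:w_j\in D(w_0,d/20)\}\lesssim\Theta d^{1-p}.
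\end{equation}
\end{prop}

\begin{proof}
We assume $\Im w_0\ge0$, the other case being symmetric. Fix $\alpha\in(\frac\pi p,\frac\pi2)$. This angle is admissible in Lemma \ref{Cartwright lem} both for $\gamma=p/2$ and for $\gamma=p-1$. We claim that for each $r\in[\delta,1]$ there is a point $w_*$ such that
\begin{equation}\label{good point}
\abs{w_*}=r,\qquad\Im w_*\ge r\cos\alpha,\qquad U(w_*)\ge-C\Theta r^{1-p}.
\end{equation}
Let us first see how the proposition follows. Take $r=\min(d,1)$, so that $r\approx d$. We check that $y(w_0)\ge d/4$, and that $y\gtrsim r$ on the segment $[ir,w_0]$.

\textbf{Case 1: $\abs{w_0}\le\delta/2$.} On the segment we have $\abs{\Re w}\le\delta/2$, so $y\ge\delta/2\ge d/3$.

\textbf{Case 2: $\delta/2\le\abs{w_0}\le1$.} Since $\Re w_0=-\abs{w_0}^2/2$, we have $\Im w_0\ge\frac{\sqrt3}2\abs{w_0}\ge d/4$. So $\Im w\ge r/4$ on the segment.

\textbf{Case 3: $\abs{w_0}\ge1$.} Here $r=1$ and $y(w_0)\ge\frac{\sqrt3}2\ge d/4$. The segments $[i,w_0]$ form a compact family, and none of them meets $[-1,\infty)$.

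Let $Z$ be the union of $D(w_0,d/10)$, the segment $[ir,w_0]$, and the short arc of $\{\abs w=r\}$ from $w_*$ to $ir$. Then $y\gtrsim r$ on $Z$. Apply Lemma \ref{chain lem} with $\rho$ a small multiple of $r$, using Lemma \ref{upper lem} and \eqref{good point}. This bounds the first term in \eqref{mean}. By \eqref{Udef} and Proposition \ref{Schur prop}, $\frac1{2\pi}\Delta U$ is the counting measure of the $w_j$ in $\mathcal O$. Testing it against a bump function adapted to $D(w_0,d/10)$ bounds the second term by the first.

\underline{Proof of \eqref{good point}.} If $\abs\zeta\ge2$ and $\Re\zeta\ge0$, then $y(-\zeta)\ge\abs\zeta-1$, and so $U(-\zeta)\le C\Theta\abs\zeta^{-p/2}$. Since $p/2<3/2$, the last part of Lemma \ref{upper lem} provides a real $\zeta_0>2$ with $U(-\zeta_0)\ge-\Theta\zeta_0^{-p/2}$. We have no control on the size of $\zeta_0$, and none is needed. Lemma \ref{Cartwright lem}, with $\gamma=p/2$, gives a point on the left half of the circle $\abs w=2$ at which $U\ge-C\Theta$.

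Apply Lemma \ref{chain lem} to the union of this half circle and $D(2i,1/10)$. We obtain $w'\in D(2i,1/10)$ with $U(w')\ge-C\Theta$.

Finally, take $v(\zeta)=U(i\zeta)$, $\zeta_0=-iw'$ and $\gamma=p-1$ in Lemma \ref{Cartwright lem}. On the corresponding region $\mathcal R$, we have $\abs\zeta<9$ and $y(i\zeta)\ge\abs\zeta\cos\alpha\ge\delta\cos\alpha$. So $v\le C\Theta\abs\zeta^{1-p}$ on $\mathcal R$ by Lemma \ref{upper lem}, and \eqref{good point} follows.
\end{proof}

\subsection{Counting the eigenvalues}

For $\la\ge1$, set
\[
\delta_p(\la)=\norm{A-I}_p+\la^{-1}(1+\norm b_p+\norm c_p)+\la^{-2}\norm V_p.
\]

\begin{thm}\label{main thm}
Let $M$ be a smooth compact Riemannian manifold of dimension $n\ge2$, with or without boundary, and let $p>2$. Suppose that $A,b,c,V\in L^p(M)$ satisfy \eqref{garding}. Then, for every realization and every $\la\ge1$,
\begin{equation}\label{main}
\abs{N(\la)-c_M\la^n}\le C\la^n\delta_p(\la),\qquad C=C(M,p,\kappa,\omega).
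\end{equation}
If $2<p<3$ and $0<\theta\le\pi$, then also
\begin{equation}\label{angle}
\#\{j:\tfrac12\la^2\le\abs{z_j}\le\la^2,\ \abs{\arg z_j}\ge\theta\}\le C\la^n\big(\delta_p(\la)/\theta\big)^p.
\end{equation}
If the coefficients are only in $L^2(M)$, then \eqref{main} holds with $C_\eps\la^{n+\eps}\delta_2(\la)$ on the right, for every $\eps>0$.
\end{thm}

\begin{proof}
By H\"older's inequality, we may assume $2<p<3$. Take $\delta=\delta_p(\la)$. For the last assertion, take instead $\delta=\la^{\frac n2-\frac np}\delta_2(\la)$ with $p$ close to $2$. We must show that $\abs{N(\la)-c_M\la^n}\lesssim\la^n\delta$. By Lemma \ref{basic lem} (2), we may assume $\delta\le1$, and then \eqref{delta} holds.

Let $\eta:\mathbb R\to[0,1]$ be smooth, with $\eta=1$ on $(-\infty,-1]$ and $\eta=0$ on $[1,\infty)$. Set
\[
\chi(w)=\eta\Big(100\,\frac{\abs{1+w}-1}{d(w)}\Big),\qquad\mathcal Z=\Big\{w:\dist(w,\Gamma)\le\frac{d(w)}{100}\Big\}.
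\]
Then $\chi$ is smooth and supported in $D(0,3)$. Off $\mathcal Z$, it is the indicator function of $D(-1,1)$. On $\mathcal Z$, we have $\abs{\Delta\chi}\lesssim d^{-2}$.

For each $k\ge0$, choose a $2^k\delta/100$-net of $\Gamma\cap\{2^k\delta\le d<2^{k+1}\delta\}$ having $O(1)$ points. Since $d$ is $1$-Lipschitz, the discs $D(w_0,d(w_0)/20)$ centered at all these points cover $\mathcal Z$. Proposition \ref{mean prop} shows that $\mathcal Z\subset\mathcal O$, and that
\begin{equation}\label{sum}
\int\abs U\abs{\Delta\chi}+\#\{j:w_j\in\mathcal Z\}\lesssim\Theta\sum_{k\ge0}(2^k\delta)^{1-p}\lesssim\la^n\delta.
\end{equation}

The function $g$ is holomorphic near the compact support of $\partial\chi$, so $\int g\Delta\chi=4\int g\,\bar\partial\partial\chi=0$. Thus \eqref{Udef} and Proposition \ref{Schur prop} give
\[
\frac1{2\pi}\int U\Delta\chi=\sum_j\chi(w_j)-\sum_{j\in\mathcal I}\chi(m_j').
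\]
By \eqref{sum}, the left side is $O(\la^n\delta)$, and the first sum is $N(\la)+O(\la^n\delta)$. No $m_j'$ lies in $\mathcal Z$, so the second sum is $\#\{j:\mu_j\le(1-\delta)\la^2\}$. By Lemma \ref{Laplace lem} and $\delta\ge\la^{-1}$, this equals $c_M\la^n+O(\la^n\delta)$. This proves \eqref{main} and the last assertion.

For \eqref{angle}, let $\delta=2\delta_p(\la)$. By Lemma \ref{basic lem} (2), we may assume $\delta\le\min(1,\theta)$. Then \eqref{delta} holds with any $\la'\in[\la/\sqrt2,\la]$ in place of $\la$. For $\theta\le\abs\phi\le\pi$, Proposition \ref{mean prop} shows that a disc with center $\la'^2e^{i\phi}$ and radius comparable to $\la^2\abs\phi$ contains $O(\la^n\delta^p\abs\phi^{1-p})$ eigenvalues. The part of the annulus where $2^k\theta\le\abs{\arg z}\le2^{k+1}\theta$ is covered by $O((2^k\theta)^{-1})$ such discs. Summing in $k$ gives \eqref{angle}.
\end{proof}

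\begin{cor}\label{drift cor}\leavevmode
\begin{enumerate}
\item Let $L=-\Delta+b\cdot\nabla$, with $b$ real and divergence-free. If $b\in L^p(M)$ for some $p>2$, then \eqref{weyl} holds. If $b\in L^2(M)$, it holds with the remainder $O(\la^{n-1+\eps})$ for every $\eps>0$.
\item If $b\in L^p(M)$ is any complex field, with $p\ge n$ and $p>2$, then \eqref{weyl} holds for $-\Delta+b\cdot\nabla$.
\item Let $0<s<1$ and $p>2$. If $E$ is real, anti-symmetric and in the Besov space $(L^p,W^{1,p})_{s,\infty}$, then $-\divg((I+E)\nabla)$ satisfies $N(\la)=c_M\la^n+O(\la^{n-s})$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) and (3), \eqref{garding} holds with $\kappa=\omega=1$. In (2), it follows from the Sobolev inequality, once $b$ is split into a bounded field and a field that is small in $L^p$. So (1) and (2) are special cases of the theorem.

For (3), write $E=E_1+E_2$ with anti-symmetric $E_1$, $E_2$ such that $\norm{E_1}_{W^{1,p}}\lesssim\la^{1-s}$ and $\norm{E_2}_p\lesssim\la^{-s}$. Since Hessians are symmetric, $\int E_1\nabla u\cdot\nabla\bar\vp=\int(b\cdot\nabla u)\bar\vp$ for $u\in\W$ and $\vp\in C_0^\infty(\Omega)$, where $b^j=-\nabla_iE_1^{ij}$. So the coefficients $(I+E_2,b,0,0)$ define the same realizations, and for them $\delta_p(\la)\lesssim\la^{-s}$.
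\end{proof}

We close the section by showing that the exponent $2$ is the threshold for \eqref{main}. The mechanism is familiar from the homogenization of drifts (see \cite{BG}), and we use the quasi-derivatives of \cite{SS}.

\begin{prop}\label{sharp prop}
Let $M=(\mathbb R/2\pi\mathbb Z)^n$ and $1\le p<2$. There is no $C$ such that \eqref{main} holds for all smooth coefficients satisfying \eqref{garding} with $\kappa=\omega=1$. This remains so if one requires $A=I$, or if one requires $L=-\divg((I+E)\nabla)$ with $E$ real and anti-symmetric.
\end{prop}

\begin{proof}
Fix $\la$, and a real $\psi\in C_0^\infty(0,1)$ with $\int\psi^2=4\pi\la^2$. Let $\psi_k$ be the $2\pi/k$-periodic extension of $\sqrt k\,\psi(k^2x)$. On $[0,2\pi]$, we have $\psi_k\to0$ in $L^p$, and $\psi_k^2\to2\la^2$ weakly as measures. Let $t$ be a non-zero integer. We claim that for large $k$, the $2\pi$-periodic problem $-f''+it\psi_k'f=\zeta f$ has no eigenvalue with $\abs\zeta\le\la^2$.

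Otherwise, there are solutions $f_k$ along a subsequence, with $\zeta_k\to\zeta$ and $\abs\zeta\le\la^2$. Put $g_k=f_k'-it\psi_kf_k$, and normalize so that $\abs{f_k(0)}+\abs{g_k(0)}=1$. Then
\[
f_k'=it\psi_kf_k+g_k,\qquad g_k'=(t^2\psi_k^2-\zeta_k)f_k-it\psi_kg_k.
\]
By Gronwall's inequality, $f_k$ and $g_k$ are uniformly bounded, and so $f_k'$ is bounded in $L^2$. We may therefore assume that $f_k\to f$ uniformly and that $g_k(0)$ converges. The integrated equations show that $g_k$ converges pointwise to $f'$, and that $f$ is a non-zero periodic solution of $-f''=(\zeta-2t^2\la^2)f$. Hence $\zeta\ge2\la^2$, a contradiction.

Now consider
\[
L_k=-\Delta+i\psi_k'(x_1),\qquad L_k'=-\Delta+\psi_k'(x_1)\partial_2.
\]
The first has $A=I$, $V=0$ and $b=c=(-i\psi_k,0,\dots,0)$. The second corresponds to $E_{21}=-E_{12}=\psi_k(x_1)$. In both cases $\delta_p(\la)\to\la^{-1}$. Expand in Fourier series in $(x_2,\dots,x_n)$, with frequency $\xi=(\xi_2,\dots,\xi_n)$. The eigenvalues are $z=\zeta+\abs\xi^2$, where $\zeta$ is an eigenvalue of the problem above with $t=1$ or $t=\xi_2$, respectively. Since $\Re\zeta\ge0$, $\abs z\le\la^2$ implies $\abs\zeta\le\la^2$ and $\abs\xi\le\la$. So for large $k$, we have $N(\la)=0$ for $L_k$. For $L_k'$, only the modes with $\xi_2=0$ contribute, and $N(\la)\le(3\la)^{n-1}$. This contradicts \eqref{main} when $\la$ is large.
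\end{proof}

\section{Weyl's law for measurable coefficients}\label{meas sec}

In this section, $\Omega\subset\Rn$ is open and of finite measure, the coefficients are in $L^2_{\rm loc}(\Omega)$, and $A^s$ is real. Testing \eqref{garding} with $\vp e^{it\xi\cdot x}$ and letting $t\to\infty$ shows that $A^s\ge\kappa I$ almost everywhere. For small $h>0$, let $T_h=(I+h^2L)^{-1}$, extended by zero to $L^2(\Rn)$. By (ii),
\begin{equation}\label{Th}
\norm{T_hf}_2+\norm{h\nabla T_hf}_2\lesssim\norm f_2.
\end{equation}

\begin{prop}\label{moment prop}
For every integer $k\ge n+1$,
\[
\lim_{h\to0}h^n\tr T_h^k=\lim_{h\to0}h^n\norm{T_h}_{\Sch_k}^k=I_k:=\frac1{(2\pi)^n}\int_\Omega\int_{\Rn}\frac{d\xi\,dx}{(1+A^s(x)\xi\cdot\xi)^k}.
\]
\end{prop}

\begin{proof}
Let $q=n+1$, and write $[T]=h^n\norm T_{\Sch_q}^q$. By \eqref{Th}, $(I-h^2\Delta)^{1/2}T_h$ is uniformly bounded on $L^2(\Rn)$. So Lemma \ref{trace lem} (3) gives, for measurable $F\subset\Omega$,
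\begin{equation}\label{small sets}
[\mathbf 1_FT_h]\lesssim\abs F.
\end{equation}

Fix a compact set $Z\subset\Omega$ and numbers $\Lambda,\ell\ge10$. Consider the cubes $Q$ of a grid of side $\ell h$ that meet $Z$. For small $h$, they lie in a fixed compact subset of $\Omega$. The functions
\[
e_{Q,\xi}=\abs Q^{-1/2}\mathbf 1_Q\,e^{i\xi\cdot x/h},\qquad\xi\in\tfrac{2\pi}\ell\mathbb Z^n,
\]
are orthonormal. Let $\Pi_h$ be the projection onto the span of those with $\abs\xi\le\Lambda$. Let $A_Q$ be the mean of $A$ on $Q$. Define $T_h^0\ge0$ to vanish on $\ker\Pi_h$, and by
\[
T_h^0e_{Q,\xi}=a_{Q,\xi}e_{Q,\xi},\qquad a_{Q,\xi}=(1+A^s_Q\xi\cdot\xi)^{-1},\qquad\abs\xi\le\Lambda.
\]
We take limits in the following order: $h\to0$, then $\ell\to\infty$, then $\Lambda\to\infty$, and finally $\abs{\Omega\setminus Z}\to0$. The grid averages of $A$ converge to $A$ in $L^2_{\rm loc}$. Together with the convergence of Riemann sums, this gives
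\[
h^n\tr(T_h^0)^k=\sum_Q\abs Q\,\ell^{-n}\sum_{\abs\xi\le\Lambda}a_{Q,\xi}^k\longrightarrow I_k.
\]
The quantities $\norm{T_h}$, $\norm{T_h^0}$, $[T_h]$ and $[T^0_h]$ are uniformly bounded, and $T_h$ does not depend on $\ell$, $\Lambda$, $Z$. By H\"older's inequality for Schatten norms, it is therefore enough to prove that, in the same iterated limit,
\begin{equation}\label{approx}
[(I-\Pi_h)T_h]\to0\qquad\text{and}\qquad[\Pi_hT_h-T_h^0]\to0.
\end{equation}

\underline{Proof of \eqref{approx}.} Choose $\eta_Q\in C_0^\infty(Q)$ with $0\le\eta_Q\le1$ and $h\abs{\nabla\eta_Q}+h^2\abs{\nabla^2\eta_Q}\lesssim1$, and with $\eta_Q=1$ at the points of $Q$ at distance at least $h$ from $\partial Q$. Let $\eta=\sum_Q\eta_Q$. By \eqref{small sets}, $[(1-\eta)T_h]\lesssim\abs{\Omega\setminus Z}+\ell^{-1}$. Parseval's identity on each cube and \eqref{Th} give
\[
\sum_{Q,\xi}\abs\xi^2\abs{(\eta T_hf,e_{Q,\xi})}^2=\norm{h\nabla(\eta T_hf)}_2^2\lesssim\norm f_2^2.
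\]
Hence $[(I-\Pi_h)\eta T_h]\lesssim h^n\sum_Q\sum_{\abs\xi>\Lambda}\abs\xi^{-q}\lesssim\Lambda^{-1}$. This proves the first limit.

For the second, let $\abs\xi\le\Lambda$, and write $e=e_{Q,\xi}$, $a=a_{Q,\xi}$, $\vp=\eta_Qe$ and $u=T_hf$. Then $(f,\vp)=(u,\vp)+h^2\ft[u,\vp]$. A constant anti-symmetric matrix does not contribute to the form, and $A^s_Q$ is real. So
\[
\int A_Q\nabla u\cdot\nabla\bar\vp=\big(u,-\divg(A_Q^s\nabla\vp)\big).
\]
We also have $\abs\vp+h\abs{\nabla\vp}\le C_\Lambda\abs Q^{-1/2}$, and
\[
\norm{\vp-e}_2+\norm{\vp-h^2\divg(A^s_Q\nabla\vp)-a^{-1}e}_2\le C_\Lambda(1+\abs{A_Q})\ell^{-1/2}.
\]
Estimating the remaining terms of $h^2\ft[u,\vp]$ by Cauchy--Schwarz and \eqref{Th}, we find $\abs{(f,e)-a^{-1}(T_hf,e)}\le C_\Lambda\eps_Q\norm f_2$, where
\[
\eps_Q^2=\fint_Q\Big(\ell^{-1}(1+\abs A^2)+\abs{A-A_Q}^2+h^2\big(\abs b^2+\abs c^2+\abs V^2\big)\Big).
\]
As $0<a\le1$, it follows that $\norm{T_h^*e-ae}_2\le C_\Lambda\eps_Q$. There are at most $C_\Lambda\ell^n$ frequencies for each cube, and so
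\[
[\Pi_hT_h-T_h^0]\lesssim h^n\norm{T_h^*\Pi_h-T^0_h}_{\Sch_2}^2\le C_\Lambda\sum_Q\abs Q\eps_Q^2.
\]
As $h\to0$, the right side tends to $C_\Lambda\ell^{-1}\int_Z(1+\abs A^2)$, which tends to $0$ as $\ell\to\infty$.
\end{proof}

\begin{thm}\label{meas thm}
Let $\Omega\subset\Rn$ be open and of finite measure. Suppose that $A,b,c,V\in L^2_{\rm loc}(\Omega)$ satisfy \eqref{garding}, and that $A^s$ is real. Then, for every realization,
\[
\lim_{\la\to\infty}\la^{-n}N(\la)=c_A:=(2\pi)^{-n}\abs{\mathbb B^n}\int_\Omega(\det A^s)^{-1/2}dx.
\]
For each $\theta>0$, only $o(\la^n)$ of the eigenvalues with $\abs{z_j}\le\la^2$ satisfy $\abs{\arg z_j}\ge\theta$. In particular, this applies to $-\divg(A\nabla)$ for every real $A\in L^2_{\rm loc}(\Omega)$ with $A^s\ge\kappa I$.
\end{thm}

\begin{proof}
The non-zero eigenvalues of $T_h$ are $\nu_j=(1+h^2z_j)^{-1}$. Write $\nu_j=\abs{\nu_j}e^{i\phi_j}$ with $\abs{\phi_j}\le\pi$, and let $q=n+1$. For $k\ge q$, Lemma \ref{trace lem} (1) gives
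\[
\Re\tr T_h^k=\sum_j\abs{\nu_j}^k\cos k\phi_j\le\sum_j\abs{\nu_j}^k\le\norm{T_h}_{\Sch_k}^k.
\]
By Proposition \ref{moment prop},
\begin{equation}\label{moments}
h^n\sum_j\abs{\nu_j}^k\to I_k,\qquad h^n\sum_j\abs{\nu_j}^k(1-\cos k\phi_j)\to0.
\end{equation}
Consider the measures that put mass $h^n\abs{\nu_j}^q$ at each point $\abs{\nu_j}$. They are supported in a fixed compact interval, and all their moments converge. So they converge weakly to the image of $(2\pi)^{-n}(1+A^s\xi\cdot\xi)^{-q}d\xi\,dx$ under the function $(1+A^s\xi\cdot\xi)^{-1}$. This measure has no atoms. Hence, for all $s>0$,
\[
h^n\#\{j:\abs{1+h^2z_j}\le1+s\}\to(2\pi)^{-n}\abs{\{(x,\xi):A^s\xi\cdot\xi\le s\}}=c_As^{n/2}.
\]
On $[-\pi,\pi]$, the function $2-\cos q\phi-\cos(q+1)\phi$ vanishes only at $0$. So by \eqref{moments}, for each $\eps>0$, only $o(h^{-n})$ of the indices just counted have $\abs{\phi_j}\ge\eps$. It follows that $h^n$ times the counting measure of the points $h^2z_j$ converges vaguely on $\mathbb C$ to the measure on $[0,\infty)$ with distribution function $c_As^{n/2}$. Taking $h=1/\la$ gives both assertions.
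\end{proof}

\appendix
\section{Appendix}

Here are the statements of the known results used above.

\begin{lem}[\cite{Hor}, \cite{See}, \cite{Sog}, \cite{Xu}; see also {\cite[Section 3.4]{CTT}}]\label{Laplace lem}
Let $M$, $e_j$ and $\mu_j$ be as in Section \ref{Schatten sec}. For all $t\ge0$, we have $\#\{j:\mu_j\le t^2\}=c_Mt^n+O((1+t)^{n-1})$, and
\begin{equation}\label{cluster}
\sup_{x\in M}\sum_{t\le\sqrt{\mu_j}<t+1}\Big(\abs{e_j(x)}^2+(1+t)^{-2}\abs{\nabla e_j(x)}^2\Big)\le C_M(1+t)^{n-1}.
\end{equation}
\end{lem}

\begin{lem}[see \cite{Sim}]\label{trace lem}
Let $X$ be a compact operator on a Hilbert space, with eigenvalues $x_j$.
\begin{enumerate}
\item For $p\ge1$, $\sum_j\abs{x_j}^p\le\norm X_{\Sch_p}^p$. If $X\in\Sch_1$, then $\tr X=\sum_jx_j$.
\item For $X$ of finite rank, let $\det_3(I+X)=\prod_j(1+x_j)e^{-x_j+x_j^2/2}$. If $2\le p\le3$, then $\log\abs{\det_3(I+X)}\le C\norm X_{\Sch_p}^p$, with $C$ absolute.
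\item For $2\le q<\infty$, $\norm{f(x)g(-i\nabla)}_{\Sch_q}\le(2\pi)^{-n/q}\norm f_q\norm g_q$ on $L^2(\Rn)$.
\end{enumerate}
\end{lem}

Item (2) follows from (1), since $\log|(1+x)e^{-x+x^2/2}|\le C\min(\abs x^2,\abs x^3)$.

\begin{lem}[\cite{GS}]\label{GS lem}
The algebraic multiplicity of an isolated characteristic value of a holomorphic Fredholm family is unchanged when the family is multiplied on either side by a holomorphic invertible family, or when an invertible direct summand is removed. For a family of matrices, it is the order of the zero of the determinant. For $\LL-z$, it is the dimension of the root space.
\end{lem}

\end{document}
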